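\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\MG}{\mathrm{M\Gamma}}

\begin{document}

\title[Fontaine's ramification estimate via a homotopy]
{Fontaine's ramification estimate\\ via a polynomial homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an absolutely unramified $p$-adic field, and let $H$ be a
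subquotient, killed by $p^N$, of a lattice in a crystalline representation
of $\Gamma_K$ with Hodge-Tate weights in $[0,a]$, where $a\leqslant p-2$.
We give a short proof of Abrashkin's theorem, conjectured by Fontaine, that
$\Gamma_K^{(v)}$ acts trivially on $H$ for $v>N-1+a/(p-1)$. An element of
$\Gamma_K^{(v)}$ is joined to the identity by a straight line, and Frobenius
forces the periods of $H$ to be constant along this line.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p$, $W=W(k)$ and $K=W[1/p]$.
Write $\Gamma_K=\Gal(\bar K/K)$, let $\Gamma_K^{(v)}$ be its ramification
subgroups in the upper numbering of \cite{Se}, and let $\Cp$ be the completed
algebraic closure of $K$, with $v_p(p)=1$.

For $N\geqslant 1$ and $a\geqslant 0$, let $\MG_N^{cr}(a)$ consist of the
quotients $H=H_1/H_2$ killed by $p^N$, where $H_2\subset H_1$ are
$\Gamma_K$-stable lattices in a crystalline representation with Hodge-Tate
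weights in $[0,a]$. Fontaine's conjecture \cite{Fo1} predicts that
$\Gamma_K^{(v)}$ acts trivially on such $H$ as soon as $v>N-1+a/(p-1)$.

Suppose $a\leqslant p-2$. The case $N=1$ is due to Fontaine and Abrashkin,
cf.\ \cite{Fo2, Ab1}. For general $N$, Hattori found a gap in \cite{Ab1}, and
Abrashkin gave a complete proof in \cite{Ab2}. That proof rewrites the
Fontaine-Laffaille functor in terms of Cohen rings over the field of norms
$\cK$ of the cyclotomic tower. This reduces the conjecture to a theorem about
automorphisms of $\cK_{sep}$, which is proved by comparing $\cK$ with a
specially constructed wildly ramified extension. We know of no other argument
which gives the conjectured bound for all $N$. The estimates of \cite{Ha, CL}
cover semi-stable representations but are weaker in our situation, and those
of \cite{Co} concern $N=1$. They rely on Fontaine's property $(P_m)$.

The proof below takes place in $A_{cr}$. It needs no field of norms, no tower
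of fields and no property $(P_m)$. We approximate the periods of $H$ by
polynomials in a Teichm\"uller lift $u$ of a uniformiser of an arbitrary large
Galois extension of $K$. Given $g\in\Gamma_K^{(v)}$, we substitute
$$u\longmapsto u+(gu-u)T .$$
The Eisenstein equation of the uniformiser remains true modulo $p^{v+1}$ along
this line. If $v+1>N+a/(p-1)$, the resulting polynomials in $T$ therefore
still solve the Fontaine-Laffaille equations, modulo an ideal too small to
contain a non-zero solution. Frobenius sends $T$ to $T^p$, so such polynomials
are constant. It remains to compare $T=0$ with $T=1$.

Sections \ref{S1}--\ref{S3} contain the whole proof of the conjecture for
$a\leqslant p-2$. Besides standard properties of $A_{cr}$ and of the Herbrand
function, they quote only the Fontaine-Laffaille description of lattices,
which is also the starting point of \cite{Ab2}. The characteristic $p$
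statement \cite[Theorem 2.3]{Ab2} is not needed. Since it concerns a larger
group, we show in Section \ref{S4} that the same substitution proves it too.

Several ingredients are borrowed. Lemma \ref{L1.2} is a form of Dwork's trick,
cf.\ \cite{Ka}. Lemma \ref{L2.1} is the classical computation behind
\cite{De}, \cite[\S1]{Fo1} and the description of ramification by connected
components in \cite{AS}; the last of these suggested the use of a line.
Dividing by an ideal on which the divided Frobenius is nilpotent is a device
of \cite{Fo2, Ab1, Ab2}. The ring $S$ of Subsection \ref{S3.2} is Breuil's
ring \cite{Br1} before completion, and the approximation by $p^n$-th powers in
Lemma \ref{L3.4} comes from the description of $A_{cr}/p^n$ in \cite{FM}.

\section{Torsion crystalline representations} \label{S1}

\subsection{} \label{S1.1}
We recall the standard facts about period rings, cf.\ \cite{Fo3, Ts}.
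Let $R=\varprojlim O_{\Cp}/p$, with maximal ideal $\m_R$, and let
$\theta:W(R)\to O_{\Cp}$ be Fontaine's $\Gamma_K$-equivariant homomorphism of
$W(\bar k)$-algebras. Every element of $O_{\Cp}$ has the form $\theta([r])$,
and $v_R(r)=v_p(\theta([r]))$ is the valuation of $R$. The kernel of $\theta$
is generated by any of its elements $\xi$ with $v_R(\xi \bmod p)=1$.

Put $\gamma_j(X)=X^j/j!$. The ring $A=A_{cr}$ is the $p$-adic completion of
$\sum_j W(R)\gamma_j(\xi)\subset W(R)[1/p]$. Let $A^i$ be the closed ideal
generated by the $\gamma_j(\xi)$ with $j\geqslant i$. These objects do not
depend on $\xi$. The ring $A$ has no $p$-torsion, and $A^j/A^{j+1}$ is a free
$O_{\Cp}$-module with basis $\gamma_j(\xi)$. In particular, $A/A^i$ has no
$p$-torsion.

The Frobenius $\sigma$ and the group $\Gamma_K$ act on $A$. We have
$\xi^p\in pA$, hence $\sigma\xi\in pA$. The inequality
$v_p(j!)\leqslant (j-1)/(p-1)$, valid for $j\geqslant 1$, gives
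\begin{equation} \label{E1.1}
\gamma_j(p)\in p^i\Z_p\quad\text{if}\quad i\leqslant\min(j,p-1).
\end{equation}
So $\sigma(A^i)\subset p^iA$ for $i\leqslant p-1$.

\subsection{} \label{S1.2}
Fix $0\leqslant a\leqslant p-1$. A {\it filtered module} is a $W$-module $B$
with submodules $B=B^0\supset\dots\supset B^a$ and $\sigma$-linear maps
$\varphi_i:B^i\to B$ such that $\varphi_i=p\varphi_{i+1}$ on $B^{i+1}$ for
$i<a$. Morphisms are the $W$-linear maps which respect the filtrations and
the $\varphi_i$, and $\Hom$ always refers to these. Both $A$ and
$A_N=A/p^NA$ are filtered modules, with $A_N^i=A^i/p^NA^i$ and $\varphi_i$
induced by $p^{-i}\sigma$.

Let $\MF(a)$ be the category of filtered modules $M$ which are finitely
generated over $W$ and satisfy
\begin{equation} \label{E1.2}
M=\sum_i\varphi_i(M^i).
\end{equation}
It contains both the free and the torsion Fontaine-Laffaille modules with
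weights in $[0,a]$. We give the cyclotomic character the weight $1$.

\begin{Thm}[\cite{FL, Br2}; cf.\ {\cite[\S2.2]{Ga}}] \label{T1.1}
If $a\leqslant p-2$, every $\Gamma_K$-stable lattice in a crystalline
representation with Hodge-Tate weights in $[0,a]$ is isomorphic to
$\Hom(M,A)$ for some $M\in\MF(a)$.
\end{Thm}

If $B$ is a filtered module, so is $B[T]$, with the submodules $B^i[T]$ and
the maps $\varphi_i(bT^j)=\varphi_i(b)T^{pj}$. The same applies to
$B[T^{1/p^\infty}]$, where the exponents $j\geqslant 0$ run over $\Z[1/p]$.

\begin{Lem} \label{L1.2}
If $M\in\MF(a)$, every morphism $f$ from $M$ to $B[T]$ or to
$B[T^{1/p^\infty}]$ takes its values in $B$.
\end{Lem}

\begin{proof}
Write $f(m)=\sum_{j\in\Z[1/p]} f_j(m)T^j$. Only finitely many of the maps
$f_j$ are non-zero. Suppose $j$ is the least positive exponent with
$f_j\neq 0$. Then $f_j(\varphi_im)=\varphi_i(f_{j/p}(m))=0$ for all $i$ and
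all $m\in M^i$. By \eqref{E1.2} we get $f_j=0$, a contradiction.
\end{proof}

\section{Formulation of the Fontaine conjecture} \label{S2}

\subsection{Review of ramification theory} \label{S2.1}
Let $L/L_0$ be a totally ramified Galois extension of complete discrete
valuation fields, with group $G$ of order $e$ and normalised valuations
$v_L=ev_{L_0}$. Let $\pi$ be a uniformiser of $L$ and $E$ its minimal
polynomial over $L_0$. By \cite[Ch.~IV, \S3, Lemma 3]{Se}, the Herbrand
function satisfies
\begin{equation} \label{E2.1}
\varphi_{L/L_0}(x)+1=\frac1e\sum_{\rho\in G}
\min\bigl(v_L(\pi-\rho\pi),\,x+1\bigr).
\end{equation}
If $x\geqslant 0$ and $v=\varphi_{L/L_0}(x)$, then by definition $G^{(v)}$
consists of the $g\in G$ with $v_L(g\pi-\pi)\geqslant x+1$.

\begin{Lem} \label{L2.1}
Let $v=\varphi_{L/L_0}(x)$, and let $\delta$ be algebraic over $L$ with
$v_L(\delta)\geqslant x+1$. Then every coefficient $b$ of the polynomial
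$E(\pi+\delta T)$ satisfies $v_{L_0}(b)\geqslant v+1$.
\end{Lem}

\begin{proof}
Expand $E(\pi+\delta T)=\prod_{\rho\in G}\bigl((\pi-\rho\pi)+\delta T\bigr)$
and apply \eqref{E2.1}.
\end{proof}

\subsection{Statement of the main theorem} \label{S2.2}

\begin{Thm} \label{T2.2}
Let $0\leqslant a\leqslant p-1$, $M\in\MF(a)$ and $v>N-1+a/(p-1)$. Then
$\Gamma_K^{(v)}$ acts trivially on $\Hom(M,A_N)$.
\end{Thm}

\begin{Cor}[Fontaine's conjecture] \label{C2.3}
If $a\leqslant p-2$ and $v>N-1+a/(p-1)$, then $\Gamma_K^{(v)}$ acts trivially
on every $H\in\MG_N^{cr}(a)$.
\end{Cor}

\begin{proof}
By Theorem \ref{T1.1}, $H$ is a quotient of $H_1/p^NH_1$ with
$H_1=\Hom(M,A)$. Since $A$ and the $A/A^i$ have no $p$-torsion,
$H_1/p^NH_1$ embeds in $\Hom(M,A_N)$.
\end{proof}

\section{Proof of Theorem \ref{T2.2}} \label{S3}

Fix $g\in\Gamma_K^{(v)}$. The hypothesis on $v$ allows us to choose $c\in R$
with
$$a/(p-1)<v_R(c)\leqslant v+1-N .$$
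The first inequality is used in Lemma \ref{L3.1}, the second in Lemma
\ref{L3.3}.

\subsection{Auxiliary module $B$} \label{S3.1}
Put $J=p^{N-1}[c]A_N^a$ and $B=A_N/J$. As $v_R(c^{p-1})>a$, there is
$d\in\m_R$ with $[c]^{p-1}\equiv[d]\xi^a \bmod p$. Hence
\begin{equation} \label{E3.1}
p^{N-1}[c]^pA_N\subset[d]J .
\end{equation}

\begin{Lem} \label{L3.1}
The quotient $B$ inherits from $A_N$ the structure of a filtered module, and
the map $\Hom(M,A_N)\to\Hom(M,B)$ is injective.
\end{Lem}

\begin{proof}
For $i\leqslant a$ we have $J\subset A_N^i$. By \eqref{E3.1}, for all
$r\geqslant 0$,
$$\varphi_i([d]^rJ)\subset[d]^{pr}p^{N-1}[c]^pA_N\subset[d]^{r+1}J .$$
The case $r=0$ gives the first assertion. If a morphism $f:M\to A_N$ has
image in $[d]^rJ$, then by \eqref{E1.2} it has image in $[d]^{r+1}J$. But
$[d]$ is nilpotent in $A_N$, because $\xi^p\in pA$. So $f(M)\subset J$
implies $f=0$.
\end{proof}

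\subsection{Auxiliary ring $S$} \label{S3.2}
Let $L\subset\bar K$ be a finite Galois extension of $K$. Let $L_0$ be its
maximal unramified subextension, $W'$ the valuation ring of $L_0$, and
$e,\pi,E$ as in Subsection \ref{S2.1}. Choose a Teichm\"uller element
$u\in W(R)$ with $\theta(u)=\pi$. Since $E$ is an Eisenstein polynomial, we
may take $\xi=E(u)$. Set
$$S=L_0[u]\cap A\subset A[1/p].$$
Clearly $S/p^NS$ embeds in $A_N$, and $\sigma$ preserves $L_0[u]$. Repeated
division by $E$ writes each $s\in L_0[u]$ as a finite sum
\begin{equation} \label{E3.2}
s=\sum_{j\geqslant 0}s_j(u)\gamma_j(\xi),\qquad s_j\in L_0[X],\quad
\deg s_j<e .
\end{equation}

\begin{Lem} \label{L3.2}
Let $n,i\geqslant 0$. If $s\in p^nA+A^i$, then $s_j\in p^nW'[X]$ for all
$j<i$.
\end{Lem}

\begin{proof}
Use induction on $j$. The earlier terms of \eqref{E3.2} lie in $p^nA$, so we
may assume that they vanish. Then $s\equiv p^nz \bmod A^i$ with
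$z\in A\cap A^j[1/p]=A^j$. Passing to
$(A^j/A^{j+1})[1/p]=\Cp\gamma_j(\xi)$, we find $s_j(\pi)\in p^nO_L$. Finally,
$1,\pi,\dots,\pi^{e-1}$ is a $W'$-basis of $O_L$.
\end{proof}

Taking $s=0$, we see that $u$ is transcendental over $L_0$. Taking $n=0$, we
see that $s_j\in W'[X]$ for all $j$ whenever $s\in S$.

\subsection{The homotopy} \label{S3.3}
Define a homomorphism of $L_0$-algebras
$$h:L_0[u]\longrightarrow A[1/p][T],\qquad h(u)=u+(gu-u)T .$$
At $T=0$ it is the inclusion. At $T=1$ it is $g$, because $g$ lies in the
inertia group and so fixes $L_0$. Note that $h(W'[u])\subset W(R)[T]$. Put
$\sigma T=T^p$. The next two lemmas say that $h$ nearly respects the
filtration and nearly commutes with $\sigma$.

\begin{Lem} \label{L3.3}
{\rm a)} $h(S)\subset A[T]$.

{\rm b)} If $i\leqslant a$ and $s\in S\cap(p^{N+a}A+A^i)$, then
$h(s)=\alpha+\varepsilon$, where $\alpha\in A^i[T]$ and
\begin{equation} \label{E3.3}
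\varepsilon\in p^NA[T],\qquad
p^{-i}\sigma\varepsilon\in\bigl(p^N,\,p^{N-1}[c]^p\bigr)A[T].
\end{equation}
\end{Lem}

\begin{proof}
Applying $\theta$ to the coefficients of $h(\xi)$ gives
$E(\pi+(g\pi-\pi)T)$. By Lemma \ref{L2.1}, the coefficients of this
polynomial have valuation at least $v+1\geqslant N+v_R(c)$. Therefore
$$h(\xi)=\xi P+p^N[c]Q\quad\text{with}\quad P,Q\in W(R)[T],$$
and the binomial formula gives
$$h(\gamma_j(\xi))=\gamma_j(\xi)P^j+
\sum_{l=1}^j\gamma_{j-l}(\xi)\,\gamma_l(p^N)\,[c]^lP^{j-l}Q^l .$$
By \eqref{E1.1}, $\gamma_l(p^N)=p^{(N-1)l}\gamma_l(p)\in p^N\Z_p$. So the sum
over $l$ lies in $p^NA[T]$, and a) follows.

For b), we treat the terms of \eqref{E3.2} separately. If $j<i$, the image of
the $j$-th term lies in $p^{N+a}A[T]$ by Lemma \ref{L3.2}, and so satisfies
\eqref{E3.3}. Let $j\geqslant i$. Then $\gamma_j(\xi)P^j\in A^i[T]$. Since
$\sigma\xi\in pA$, the Frobenius of the $l$-th summand is divisible by
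$$\gamma_{j-l}(p)\,\gamma_l(p^N)\,[c]^p=
\binom jl p^{(N-1)l}\gamma_j(p)\,[c]^p ,$$
hence by $p^{N-1+i}[c]^p$, again by \eqref{E1.1}. So the sum over $l$
satisfies \eqref{E3.3}. Multiplication by $h(s_j(u))\in W(R)[T]$ preserves
these properties.
\end{proof}

\begin{Lem} \label{L3.4}
Let $z\in A$ and $n\geqslant 1$. For all sufficiently large $L$, and any
choice of $\pi$ and $u$, there is $s\in S$ such that
$$s\equiv z \bmod p^nA,\qquad h(\sigma s)\equiv\sigma h(s) \bmod p^nA[T].$$
\end{Lem}

\begin{proof}
It is enough to find $s$ in $L_0[u]$, since the first congruence then puts it
in $S$. Modulo $p^nA$, the element $z$ is a finite sum of elements
$p^{-m}[r]$ with $m\geqslant 0$ and $r\in R$. Both congruences are additive,
so we may replace $z$ by one such element of $A[1/p]$.

Put $q=p^{n+m}$. For $L$ large, $\theta([r^{1/q}])\in O_L+pO_{\Cp}$. So there
is $w\in W'[u]$ with $w\equiv[r^{1/q}] \bmod (p,\xi)$. Then
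$w^p\equiv[r^{p/q}] \bmod pA$, and hence $w^q\equiv[r] \bmod p^{n+m}A$.
Moreover,
$$h(\sigma w)\equiv h(w)^p\equiv\sigma h(w) \bmod pW(R)[T],$$
and hence $h(\sigma w^q)\equiv\sigma h(w^q) \bmod p^{n+m}W(R)[T]$. Take
$s=p^{-m}w^q$.
\end{proof}

\subsection{End of the proof} \label{S3.4}
Let $f\in\Hom(M,A_N)$. For each $i\leqslant a$, choose finitely many
generators $m$ of $M^i$, and lift each $f(m)$ to an element $z\in A^i$. Take
$L$ so large that Lemma \ref{L3.4}, with $n=N+a$, provides an $s\in S$ for
each of these $z$. Then $f(M)\subset S/p^NS$. By Lemma \ref{L3.3}\,a), we can
form the $W$-linear map
$$F:M\overset{f}{\longrightarrow}S/p^NS\overset{h}{\longrightarrow}
A_N[T]\longrightarrow B[T].$$

We claim that $F$ is a morphism of filtered modules. It suffices to check this
on a chosen generator $m\in M^i$. Write $h(s)=\alpha+\varepsilon$ as in Lemma
\ref{L3.3}\,b). Then $F(m)$ is the class of $\alpha$, so it lies in $B^i[T]$.
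Next, $p^{-i}\sigma s\equiv p^{-i}\sigma z \bmod p^NA$, so $p^{-i}\sigma s$
belongs to $S$ and represents $f(\varphi_im)$. Thus $F(\varphi_im)$ is the
class of
$$p^{-i}h(\sigma s)\equiv p^{-i}\sigma h(s)
=\varphi_i(\alpha)+p^{-i}\sigma\varepsilon \mod p^NA[T].$$
The last term vanishes in $B[T]$ by \eqref{E3.3} and \eqref{E3.1}. Hence
$F(\varphi_im)=\varphi_iF(m)$, as claimed.

By Lemma \ref{L1.2}, $F$ does not depend on $T$. Its values at $T=0$ and $T=1$
are $f \bmod J$ and $gf \bmod J$. By Lemma \ref{L3.1}, $gf=f$. \qed

\section{The characteristic $p$ form of the theorem} \label{S4}

This section is independent of Section \ref{S3}. Suppose $a\leqslant p-2$. As
in \cite{Ab2}, let $\cK=k((\tilde u))$, $\tilde u\in\m_R$, be a closed
subfield of $\mathrm{Frac}\,R$ whose separable closure $\cK_{sep}$ is dense.
The group $\cI_{\cK}^{(v)}$ consists of the isometric automorphisms $\tau$ of
$\cK_{sep}$ which are trivial on the residue field and satisfy
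$v_{\cE}(\tau y-y)\geqslant x+1$ for all finite separable $\cE/\cK$ and all
$y\in\m_{\cE}$. Here $x$ is defined by $\varphi_{\cE/\cK}(x)=v$.

The polynomial $\ell(X)=pX+X^p$ satisfies
\begin{equation} \label{E4.1}
\ell(X+Y)-\ell(X)\in Y\cdot(p,Y^{p-1})\subset\Z[X,Y].
\end{equation}
So its $(N-1)$-th iterate $\ell_{N-1}$ turns congruences modulo $p$ into
congruences modulo $p^N$. In $W_N(O_{\cK})$, put
$$u_1=\ell_{N-1}([\tilde u]),\qquad t=p+u_1^{p-1},\qquad
u_0=tu_1=\sigma u_1 .$$
These are units of $W_N(\cK)$. For a field $\cE$ between $\cK$ and
$\mathrm{Frac}\,R$, consider the filtered module
$$\cW_{\cE}=W_N(O_{\cE})/u_0^aW_N(\m_{\cE}),\qquad
\cW_{\cE}^i=t^i\cW_{\cE},\qquad\varphi_i(t^iw)=\sigma w .$$
It embeds in $\cW:=\cW_{\mathrm{Frac}\,R}$. The module $\mathcal S_a$ of
\cite{Ab2} embeds in $\cW_{\cK_{sep}}$ by its definition. So the following
statement contains \cite[Theorem 2.3]{Ab2}, which is the same assertion for
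$\Hom(M,\mathcal S_a)$.

\begin{Thm} \label{T4.1}
If $M\in\MF(a)$ and $v>(a+1)p^{N-1}-1$, then $\cI_{\cK}^{(v)}$ acts trivially
on $\Hom(M,\cW_{\cK_{sep}})$.
\end{Thm}

\begin{proof}
Let $\tau\in\cI_{\cK}^{(v)}$. Any $f\in\Hom(M,\cW_{\cK_{sep}})$ comes from a
morphism $M\to\cW_{\cE}$, where $\cE=k'((\pi))$ is a finite Galois extension
of $\cK$. Let $\cR$ be the $\tilde u$-adic completion of
$R[T^{1/p^\infty}]$, and let $\n=W_N(\m_R)W_N(\cR)$. The ring $\cR$ is
perfect, and $W_N(\cR)$ is the $[\tilde u]$-adic completion of
$W_N(R)[T^{1/p^\infty}]$, where we write $T$ for $[T]$. As
$u_0^aW_N(\m_R)$ contains a power of $[\tilde u]$, we have
$$W_N(\cR)/u_0^a\n=\cW[T^{1/p^\infty}].$$

Define a continuous homomorphism of $k'$-algebras
$$h:O_{\cE}\longrightarrow\cR,\qquad h(\pi)=\pi+(\tau\pi-\pi)T .$$
At $T=0$ it is the inclusion, and at $T=1$ it is $\tau$. The induced map of
Witt vectors, also denoted by $h$, commutes with $\sigma$ and sends
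$W_N(\m_{\cE})$ into $\n$.

We now compute $h(t)$; this is a one-parameter version of the computation in
\cite[Lemma 2.2]{Ab2}. Write $\tilde u=\Phi(\pi)$ with $\Phi\in k'[[X]]$. By
Weierstrass division, $\Phi(X)-\tilde u$ is divisible in $k'[[\tilde u,X]]$ by
the minimal polynomial of $\pi$ over $k'((\tilde u))$. So Lemma \ref{L2.1}
gives $h(\tilde u)-\tilde u\in\tilde u^{(a+1)p^{N-1}}\m_R\cR$. Since
$u_1\equiv[\tilde u]^{p^{N-1}} \bmod p$, this means that
$$h([\tilde u])\equiv[\tilde u]+\varepsilon \bmod p\quad\text{for some}\quad
\varepsilon\in u_1^{a+1}\n .$$
Hence $h(u_1)=\ell_{N-1}([\tilde u]+\varepsilon)$. The ideal
$I=(p,t)=(p,u_1^{p-1})$ contains $\varepsilon^{p-1}$, so \eqref{E4.1}, applied
$N-1$ times, gives $h(u_1)\in u_1(1+u_1^aI^{N-1}\n)$. As $p^N=0$, we obtain
$$h(t)-t=h(u_1)^{p-1}-u_1^{p-1}\in u_1^aI^N\n\subset tu_1^a\n .$$
Thus $h(t)=t\lambda$ with $\sigma\lambda\equiv 1 \bmod u_0^a\n$, and $h(u_0)$
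is a multiple of $u_0$. (At $T=1$ this shows that $\tau$ does act on
$\cW_{\cK_{sep}}$.)

It follows that $h$ induces a map $\cW_{\cE}\to\cW[T^{1/p^\infty}]$. This is a
morphism of filtered modules, because $h(t^iw)=t^i\lambda^ih(w)$ and
$\sigma(\lambda^ih(w))\equiv h(\sigma w) \bmod u_0^a\n$. By Lemma \ref{L1.2},
$h\circ f$ does not depend on $T$. Its values at $T=0$ and $T=1$ are $f$ and
$\tau f$.
\end{proof}

\end{document}
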